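\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\p}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\renewcommand{\P}{\mathcal P}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\cross}{\operatorname{cr}}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Toeplitz operators and a lift of Rohlin's invariant]
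{Seiberg--Witten equations, Toeplitz operators, and the
Mrowka--Ruberman--Saveliev invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the invariant $\lambda_{\SW}$ of a homology
$S^1\times S^3$ is independent of metric and perturbation and lifts the Rohlin
invariant. We allow the Dirac operator to be perturbed by any complex $1$-form.
For a fixed metric, the count of monopoles and the end-periodic index then
change by the same winding number. A generic real $1$-form achieves
transversality while preserving the quaternionic symmetry, and this makes both
numbers even.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

We give a new proof of the theorem of Mrowka, Ruberman and Saveliev \cite{MRS}
which lifts the Rohlin invariant of a smooth homology $S^1\times S^3$ by means
of the Seiberg--Witten equations. This theorem is one of the ingredients in the
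recent proof by Ruberman and Saveliev \cite{RS2} of Manolescu's theorem on the
triangulation conjecture.

The invariant is assembled from two numbers. Let $X$ be a closed oriented
smooth $4$-manifold with the integral homology of $S^1\times S^3$, and fix a
homology orientation, that is, a generator of $H^1(X;\Z)$. The first number is
the signed count $\#\M(X,g,\beta)$ of monopoles for a metric $g$ and a generic
perturbation $d^+\beta$. For the second, choose a connected hypersurface $Y$
dual to the generator and a compact spin manifold $Z$ bounded by $Y$. Attach
half of the infinite cyclic cover of $X$ to $Z$, call the result $Z_+$, and set
\[
w(X,g,\beta)=\ind_{\C}\,(D^+(Z_+,g)+\beta)+\sign(Z)/8 .
\]
The Rohlin invariant $\rho(X)$ is the class of $\sign(Z)/8$ modulo $2$.

\begin{thm}[Mrowka--Ruberman--Saveliev]\label{T:main}
The number
\[
\lambda_{\SW}(X)=\#\M(X,g,\beta)-w(X,g,\beta)
\]
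is the same for all metrics $g$ and generic perturbations $\beta$. It lifts the
Rohlin invariant: $\lambda_{\SW}(X)+\sign(Z)/8$ is an even integer.
\end{thm}

The last assertion is the congruence established in \cite[Section 9]{MRS}. When
$\sign(Z)$ is divisible by $8$, it says that $\lambda_{\SW}(X)$ is an integer
with reduction $\rho(X)\in\Z/2$. In general it has to be read in $\Q/2\Z$, with
the sign shown; see Remark~\ref{R:lens}.

The proof in \cite{MRS} follows the end-periodic operator through the
parameters at which it ceases to be Fredholm. This calls for weighted Sobolev
spaces, a meromorphic resolvent and its residues, an analysis of spectral
curves, and the construction of special paths of metrics. The congruence needs
two more tools, the generic metric theorem of \cite{RS1} and equivariant
perturbations which depend on the configuration.

We use none of these. Our perturbations are complex valued $1$-forms $b$, added
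to the Dirac operator, and the proof rests on three observations. First, for a
fixed metric, the quotient of two Fredholm end-periodic operators is a Toeplitz
operator modulo compact operators. Its index is the winding number of a
determinant, and the zeros of this determinant along a path of perturbations
are the reducible monopoles. Second, once $\#\M-w$ is known to be independent
of $b$, it is locally constant in $g$, so no wall need be crossed while the
metric moves. Third, real $1$-forms are enough for transversality, and they act
quaternionic linearly.

Several of these ideas have precedents. The blown-up equations come from
Kronheimer--Mrowka \cite{KM}, and their use for wall crossing on $X$ from
\cite{MRS}. The Fourier--Laplace transform and the Fredholm criterion are due
to Taubes \cite{T}. Li--Liu \cite{LL} and Okonek--Teleman \cite{OT} expressed
wall crossing for $b^2_+=1$ through the family of Dirac operators over the
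reducibles. The work closest to our index calculation is that of Taylor
\cite[Proposition 3.4]{Tay}, who uses a renormalized trace to prove a winding
number formula for end-periodic smoothing perturbations of the identity. Zero
order perturbations of the Dirac operator appear in the work of Feehan \cite{F}
and Teleman \cite{Tel} on transversality for $PU(2)$ monopoles. In dimension
three, Chen \cite{C} added a real function to the Dirac operator to make it
invertible while keeping it quaternionic. Our real $1$-forms are the analogue
of his functions, and in dimension four they make the irreducible solutions
regular as well. Pairing off solutions by the quaternionic involution is
familiar from \cite{C,MSz,MRS}.

The paper is organized as follows. Section~\ref{S:moduli} reduces the
Seiberg--Witten equations to one equation for the spinor and proves a wall
crossing formula. Section~\ref{S:correction} shows that $w$ is well defined,
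and Section~\ref{S:change} shows that it obeys the same formula. The two halves
of Theorem~\ref{T:main} are deduced in Sections~\ref{S:invariant}
and~\ref{S:rohlin}. No result of \cite{MRS} is assumed.

\section{Seiberg--Witten moduli spaces}\label{S:moduli}

In this section we define the moduli space for a complex perturbation and
determine how its count changes when the metric is held fixed. Choose a spin
structure on $X$ and a smooth map $f:X\to\R/\Z$ such that $df$ represents the
homology orientation. Write $D=D^+(X,g)$, and let forms act on spinors by
Clifford multiplication. The index of $D$ is $-\sign(X)/8=0$. Unless stated
otherwise, $1$-forms and positive spinors on $X$ are of class $L^2_k$ for a
fixed $k\ge3$; in particular, they are continuous.

\subsection{Definition}\label{S:def}
Let $\P$ be the space of imaginary coexact $1$-forms. For $\beta\in\P$, the
space $\M(X,g,\beta)$ consists of the solutions of
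\begin{equation}\label{E:sw}
d^+A-s^2\tau(\phi)=d^+\beta,\qquad (D+A)\,\phi=0,
\end{equation}
where $A$ is an imaginary $1$-form, $s\ge0$, and $\|\phi\|_{L^2}=1$, modulo the
action $(A,s,\phi)\mapsto(A-u^{-1}du,s,u\phi)$ of maps $u:X\to U(1)$. Here
$\tau:S^+\to i\Lambda^2_+$ is the usual $U(1)$--invariant quadratic map. It
satisfies
\[
\langle\tau(\phi)\cdot\phi,\phi\rangle=c\,|\phi|^4
\quad\text{and}\quad \tau(j\phi)=-\tau(\phi),
\]
where $c>0$ is a constant and $j$ is the quaternionic structure.

Since $b^2_+(X)=0$, Hodge theory shows that $d^+$ maps $\P$ isomorphically onto
the imaginary self-dual forms. Define $q(\phi)\in\P$ by
$d^+q(\phi)=\tau(\phi)$, and put $r=s^2$. The first equation in \eqref{E:sw}
says that $A-\beta-rq(\phi)$ is closed, so a gauge transformation makes this
form equal to $i\theta\,df$ with $\theta\in\R$. What remains of the gauge group
is $\G=U(1)\times\Z$. Its elements are the maps $u=\zeta e^{-2\pi inf}$, which
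act by $(\theta,r,\phi)\mapsto(\theta+2\pi n,r,u\phi)$.

Now let $b$ be any \emph{complex} $1$-form, and set
\begin{equation}\label{E:family}
D_{b,\theta}=D+b+i\theta\,df,\qquad\text{so that}\quad
D_{b,\theta+2\pi}=e^{-2\pi if}\,D_{b,\theta}\;e^{2\pi if}.
\end{equation}
Let $\B$ be the quotient by $\G$ of the space of triples $(\theta,r,\phi)$ with
$r\ge0$ and $\|\phi\|_{L^2}=1$. It is a Hilbert manifold with boundary
$\{r=0\}$. The formula
\[
\sigma_b(\theta,r,\phi)=(D_{b,\theta}+rq(\phi))\,\phi
\]
defines a smooth section of a bundle over $\B$ with fiber $L^2_{k-1}(X,S^-)$,
and we let $\M(X,g,b)$ be its zero set. For $b=\beta\in\P$, this is the moduli
space of \eqref{E:sw}. Zeros with $r=0$ are called \emph{reducible}.

The tangent space to $\B$ is $\R^2\oplus\phi^\perp$, where $\phi^\perp$ is the
complex $L^2$ orthogonal complement of $\phi$. The linearization of $\sigma_b$
at a zero is
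\begin{equation}\label{E:lin}
L(\dot\theta,\dot r,\psi)=(D_{b,\theta}+rq(\phi))\,\psi+
\big(i\dot\theta\,df+\dot r\,q(\phi)+r\,q'_\phi(\psi)\big)\cdot\phi ,
\end{equation}
where $q'_\phi$ is the derivative of $q$. It is a compact perturbation of
$0\oplus D|_{\phi^\perp}$. Since $D|_{\phi^\perp}$ has complex index $-1$, the
real index of $L$ is zero. As usual, we orient the determinant line of $L$ by
deforming $L$ linearly to $0\oplus D|_{\phi^\perp}$, where we use the complex
orientation together with the orientation $d\theta\wedge dr$ of $\R^2$. The
homology orientation enters through $\theta$.

The pair $(g,b)$ is \emph{regular} if there are no reducibles and $L$ is
invertible at every zero. For $b\in\P$ this is the usual condition, because the
same elimination of $A$ turns the linearization of \eqref{E:sw} into
\eqref{E:lin}. For a regular pair, every operator $D_{b,\theta}$ is injective
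and has index zero, hence is invertible.

\subsection{Compactness}
Along a path of metrics, we identify the spinor bundles by a smooth family of
fiberwise isometries, and their $L^2$ unit spheres by rescaling.

\begin{lemma}\label{L:compact}
For any smooth path $(g_t,b_t)$, $0\le t\le1$, the union of the spaces
$\{t\}\times\M(X,g_t,b_t)$ is compact.
\end{lemma}

\begin{proof}
We may take $\theta\in[0,2\pi]$. Put $\Phi=\sqrt r\,\phi$, $a=q(\Phi)$ and
$h=|\Phi|^2$. The equation gives $|(D+a)\Phi|\le C|\Phi|$ pointwise, where $C$
denotes constants depending only on the path. With $\kappa$ the scalar
curvature, the Weitzenb\"ock formula reads
\[
(D+a)^*(D+a)\,\Phi=\nabla_a^*\nabla_a\Phi+\tfrac14\,\kappa\,\Phi
+\tau(\Phi)\cdot\Phi .
\]
Pairing it with $h^3\Phi$ and integrating by parts, we obtain
\[
\int_X\Big(h^3|\nabla_a\Phi|^2+\tfrac32\,h^2|dh|^2+c\,h^5\Big)\;\le\;
C\int_X\big(h^4+h^3|dh|\big).
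\]
Since $Ch^3|dh|\le h^2|dh|^2+C^2h^4$, this bounds $\int h^5$ by a multiple of
$\int h^4$. By H\"older's inequality, $h$ is bounded in $L^5$. Therefore
$r=\int h$ is bounded, and $a$ is bounded in $L^5_1\subset C^0$. The equation
$D\phi=-(a+b+i\theta\,df)\cdot\phi$ now bounds $\phi$ successively in $L^2_1$,
$L^4_1$ and $L^5_1$. Bootstrapping with this equation and $d^+a=r\tau(\phi)$
bounds $\phi$ in $L^2_{k+1}$, and Rellich's lemma finishes the proof.
\end{proof}

For a regular pair, $\M(X,g,b)$ is thus a finite set of signed points. Their
count is denoted by $\#\M(X,g,b)$.

\subsection{Regularity}
Let $V$ be either the space of real $1$-forms or the space $\P$. We will use a
special feature of dimension four: if $\phi(x)\ne0$, the injective real linear
map
\begin{equation}\label{E:cliff}
T^*_xX\to S^-_x,\qquad v\mapsto v\cdot\phi(x),
\end{equation}
is an isomorphism.

\begin{lemma}\label{L:onto}
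At any zero of $\sigma_b$, reducible or not, the map
$(v,\dot\theta,\psi)\mapsto v\cdot\phi+L(\dot\theta,0,\psi)$ with $v\in V$ is
surjective.
\end{lemma}

\begin{proof}
By elliptic regularity, we may let $\psi$ range over $L^2_1$ spinors and take
$L^2$ as the target. The image is closed because it contains that of a Fredholm
operator. Let $\eta$ be orthogonal to it for the real inner product, and write
$D'=D_{b,\theta}+rq(\phi)$, so that $D'\phi=0$.

If $V$ consists of the real forms, then $\eta$ vanishes on the non-empty open
set $\{\phi\ne0\}$ by \eqref{E:cliff}. It is therefore orthogonal to the second
term of \eqref{E:lin}, and so $(D')^*\eta=0$.

If $V=\P$, then $(D')^*\eta=0$ because $q'_\phi(\psi)\in\P$. Hence $\eta$ is
orthogonal to $D'(i\xi\phi)=i\,d\xi\cdot\phi$ for all real functions $\xi$, as
well as to $i\,df\cdot\phi$ and $\P\cdot\phi$. So it is orthogonal to
$v\cdot\phi$ for every imaginary form $v$, and again it vanishes on
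$\{\phi\ne0\}$.

On a connected manifold, an element of the kernel of a Dirac operator plus a
continuous zero order term is zero if it vanishes on a non-empty open set
\cite{BMW}. Thus $\eta=0$ in both cases.
\end{proof}

\begin{proposition}\label{P:generic}
For every metric $g$, the pair $(g,b)$ is regular for generic $b\in\P$, and
also for generic real $b$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:onto} and the Sard--Smale theorem, for generic $b\in V$ both
$\sigma_b$ and its restriction to $\p\B$ are transverse to zero. The
restriction has index $-1$, so it has no zeros.
\end{proof}

\subsection{The reducibles}\label{S:reds}
Let $F_{t,\theta}$ be a smooth two-parameter family of complex linear Fredholm
operators of index zero. A point $(t,\theta)$ at which $F$ is not invertible
will be called a \emph{crossing}. The crossing is \emph{simple} if $\ker F$ is
a line $\C\phi$ and the real linear map
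\begin{equation}\label{E:cross}
\R^2\to\coker F\cong\C,\qquad
(\dot t,\dot\theta)\mapsto
\big[(\dot t\,\p_tF+\dot\theta\,\p_\theta F)\,\phi\big],
\end{equation}
is an isomorphism. Its \emph{sign} is then the sign of the determinant of
\eqref{E:cross}. By the product rule, these notions are unchanged when $F$ is
composed on either side with a smooth family of complex linear isomorphisms.

Our families will be periodic in $\theta$, possibly up to a conjugation as in
\eqref{E:family}, so their crossings lie in the cylinder $[0,1]\times S^1$,
where $S^1=\R/2\pi\Z$. If all crossings are simple, they are finite in number,
and we write $\cross(F)$ for the sum of their signs. For the operators
\eqref{E:family}, elliptic regularity shows that it does not matter whether the
domain is $L^2_k$ or $L^2_1$.

\begin{theorem}\label{T:wall}
Let $(g,b_0)$ and $(g,b_1)$ be regular. There is a smooth path $b_t$ from $b_0$
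to $b_1$ such that all crossings of $D_{b_t,\theta}$ are simple and
\[
\#\M(X,g,b_1)-\#\M(X,g,b_0)=\cross(D_{b_t,\theta}).
\]
\end{theorem}

\begin{proof}
Take $b_t=(1-t)\,b_0+t\,b_1+t(1-t)\,v$ with $v$ a real $1$-form. For generic
$v$, the section $\sigma_{b_t}$ over $[0,1]\times\B$ is transverse to zero, and
so are its restrictions to the faces $t=0$, $t=1$ and $r=0$. This follows from
Lemma~\ref{L:onto} and the Sard--Smale theorem for $0<t<1$, and from regularity
for $t=0,1$. The zero set misses the corners, and by Lemma~\ref{L:compact} it
is a compact $1$-manifold with boundary on the three faces.

Orient it as in Section~\ref{S:def}, using $dt\wedge d\theta\wedge dr$. With
the outward normal placed first, the faces $t=1$, $t=0$ and $r=0$ inherit the
orientations $d\theta\wedge dr$, $-d\theta\wedge dr$ and $-dt\wedge d\theta$.
The boundary points add up to zero. Hence $\#\M(X,g,b_1)-\#\M(X,g,b_0)$ is the
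number of zeros on the face $r=0$, counted using $dt\wedge d\theta$.

On this face the equation is $D_{b_t,\theta}\,\phi=0$, and its linearization is
\[
(\dot t,\dot\theta,\psi)\mapsto
(\dot t\,\p_tb_t+i\dot\theta\,df)\cdot\phi+D_{b_t,\theta}\,\psi,
\qquad\psi\in\phi^\perp .
\]
This map is invertible exactly when $(t,\theta)$ is a simple crossing. In that
case there is one zero over $(t,\theta)$. Its sign is that of \eqref{E:cross},
because $D_{b_t,\theta}$ is complex linear and injective on $\phi^\perp$.
\end{proof}

\begin{remark}
The overall sign of $\#\M$ depends on a convention, which we fixed by writing
$d\theta$ before $dr$. It is the convention of \cite{MRS}: the map
\eqref{E:cross} is the one whose determinant orients the reducibles in
\cite[Section 8.2]{MRS}.
\end{remark}

\section{The correction term}\label{S:correction}

In this section we construct a parametrix for the end-periodic Dirac operator
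of a regular pair $(g,b)$, and we check that $w(X,g,b)$ is well defined. From
now on, all indices are complex.

\subsection{The Fourier--Laplace transform}
Cutting $X$ along $Y$ gives a cobordism $W$. The infinite cyclic cover
$\tilde X$ is a union of copies $W_n$, $n\in\Z$, of $W$, and the covering
translation $x\mapsto x+1$ takes $W_n$ to $W_{n+1}$. Lift $f$ to
$\tilde f:\tilde X\to\R$, so that $\tilde f(x+1)=\tilde f(x)+1$, and lift $D+b$
to an operator $\tilde D_b$. Following \cite{T}, associate with a compactly
supported spinor $u$ on $\tilde X$ the spinors on $X$ given by
\begin{equation}\label{E:FL}
\hat u_\theta(x)=e^{-i\theta\tilde f(x)}\sum_{n\in\Z}e^{-in\theta}\,u(x+n),
\qquad 0\le\theta\le2\pi .
\end{equation}
By Parseval's theorem, this transform extends to an isomorphism from
$L^2(\tilde X)$ to $L^2([0,2\pi],L^2(X))$. It takes $\nabla$ to
$\nabla+i\theta\,df$, so it also identifies $L^2_1(\tilde X)$ with
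$L^2([0,2\pi],L^2_1(X))$, and it takes $\tilde D_b$ to the family
$D_{b,\theta}$. The inverses $D_{b,\theta}^{-1}$ exist and are continuous in
$\theta$. Consequently $\tilde D_b:L^2_1(\tilde X)\to L^2(\tilde X)$ is
invertible.

\subsection{End-periodic Dirac operators}
Let $Z_+=Z\cup W_0\cup W_1\cup\ldots$, where $Z$ is compact and has spin
boundary $Y$. Lift $g$ and $b$ to the end, extend them over $Z$, and put
\[
P_b=D^+(Z_+,g)+b:\;L^2_1(Z_+,S^+)\to L^2(Z_+,S^-).
\]
On both $Z_+$ and $\tilde X$, let $\Pi$ be multiplication by the characteristic
function of $W_1\cup W_2\cup\ldots\;$ Let $\chi$ be a smooth function on $Z_+$
which equals $1$ on this set and vanishes near $Z$. A local elliptic parametrix
gives a bounded operator $Q_0:L^2(Z\cup W_0)\to L^2_1(Z_+)$, with values
supported in a fixed compact set, such that $P_bQ_0$ differs from the inclusion
by a compact operator. Define
\begin{equation}\label{E:Q}
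Q_b=\chi\,\tilde D_b^{-1}\,\Pi+Q_0\,(1-\Pi).
\end{equation}

\begin{lemma}\label{L:fredholm}
If $(g,b)$ is regular, then $P_bQ_b-1$ is compact and $P_b$ is Fredholm.
\end{lemma}

\begin{proof}
We have $P_b\,\chi\tilde D_b^{-1}\Pi=\Pi+d\chi\cdot\tilde D_b^{-1}\Pi$, and the
last term is compact by Rellich's lemma. This proves the first claim, which
implies that the image of $P_b$ is closed and of finite codimension. The
operators $D_{b,\theta}^*$ are invertible too, so the same argument applies to
the formal adjoint of $P_b$. The kernel of $P_b$ is orthogonal to the image of
the formal adjoint, hence is finite dimensional.
\end{proof}

\subsection{Definition of the correction term}
For a regular pair $(g,b)$, set
\[
w(X,g,b)=\ind P_b+\sign(Z)/8 .
\]
As in \cite{MRS}, independence of the choices comes from the excision principle
\cite{GL,BB}. It says that if two Fredholm operators of Dirac type on complete
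manifolds agree outside compact pieces, then the difference of their indices
does not change when the common complement is replaced by a compact manifold.

\begin{proposition}\label{P:w}
The number $w(X,g,b)$ does not depend on $Y$, on $Z$, or on the extensions over
$Z$.
\end{proposition}

\begin{proof}
We first show that the intersection form of $\tilde X$ is zero. Let $T$ be the
covering translation. The exact sequence \cite{Mil}
\[
H_2(\tilde X;\Q)\xrightarrow{\;T-1\;}H_2(\tilde X;\Q)\longrightarrow
H_2(X;\Q)=0
\]
shows that the finitely generated $\Q[T,T^{-1}]$--module $H_2(\tilde X;\Q)$ has
no free summand. It is therefore finite dimensional, and so is carried by a
compact set. It is equally carried by a disjoint translate of that set, so all
intersection numbers vanish. In particular, every compact codimension zero
submanifold of $\tilde X$ has signature zero.

Now let $P_b$ and $P'_b$, on $Z_+$ and $Z'_+$, come from two sets of choices. A
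$C^0$--small change makes the forms smooth and affects neither index. The two
manifolds and operators agree beyond a distant translate of $Y$. Removing this
common part leaves compact spin manifolds $N$ and $N'$. By the previous
paragraph and Novikov additivity, $\sign N=\sign Z$ and $\sign N'=\sign Z'$.
Replace the common part by $-N$. Excision and the index theorem give
\begin{align*}
\ind P'_b-\ind P_b&=\ind D^+(N'\cup-N)-\ind D^+(N\cup-N)\\
&=-(\sign Z'-\sign Z)/8. \qedhere
\end{align*}
\end{proof}

The spin structure on $X$ plays no role either. Changing it shifts $\theta$ by
$\pi$ and leaves the spin structure of $\tilde X$ as it was.

\section{The change of index formula}\label{S:change}

In this section we prove that, for a fixed metric, the index of $P_b$ changes
by the crossing number which appeared in Theorem~\ref{T:wall}. We begin with
the corresponding statement for Toeplitz operators.

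\subsection{Toeplitz operators}
Let $H$ be a complex Hilbert space, and let $\Pi$ be the orthogonal projection
of $L^2(S^1,H)$ onto the series $\sum_{n\ge1}e^{-in\theta}u_n$. A norm
continuous loop $F_\theta$ of operators on $H$ acts on $L^2(S^1,H)$ by
multiplication, and it defines the Toeplitz operator $T(F)=\Pi F\,\Pi$ on the
image of $\Pi$.

We consider only loops with $F_\theta-1$ compact. For two such loops, the
operator $T(F)T(F')-T(FF')$ is compact. Indeed, it has finite rank when $F-1$
and $F'-1$ are trigonometric polynomials with finite rank coefficients, and the
general case follows by uniform approximation. So if every $F_\theta$ is
invertible, then $T(F)$ is Fredholm, and its index is invariant under
homotopies of such loops. When $\dim H<\infty$, the classical theorem of
Gohberg and Krein (see \cite[Chapter 6]{BS}) states that
\begin{equation}\label{E:GK}
\ind T(F)=\wind(\det F),
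\end{equation}
where the winding number is taken as $\theta$ increases. As a check on the
sign, $T(e^{-i\theta})$ is the forward shift, which has index $-1$.

\begin{lemma}\label{L:toeplitz}
Let $F=1+K$, where $K_{t,\theta}$ is a smooth family of compact operators on
$H$ parameterized by $[0,1]\times S^1$. Suppose that all crossings of $F$ are
simple and that none has $t=0$ or $t=1$. Then
\[
\ind T(F_1)-\ind T(F_0)=\cross(F).
\]
\end{lemma}

\begin{proof}
Since the parameter space is compact, there is an orthogonal projection $p$
onto a finite dimensional subspace $E\subset H$ with $\|(1-p)K\|<1$ everywhere.
Then $G=1+(1-p)K$ is invertible and $F=(1+pKG^{-1})\,G$. With respect to
$H=E\oplus E^\perp$, this factorization takes the form
\[
F=\begin{pmatrix}1&B\\0&1\end{pmatrix}
\begin{pmatrix}M&0\\0&1\end{pmatrix}G
\]
for smooth families $M:E\to E$ and $B:E^\perp\to E$. The outer factors are
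invertible, and they remain so as $B$ and $G-1$ are scaled to zero. Hence $F$
and $M$ have the same crossings with the same signs, and \eqref{E:GK} gives
$\ind T(F_t)=\wind(\det M_t)$ for $t=0,1$.

Given a crossing, multiply $M$ on both sides by constant invertible matrices so
that its value there is $\operatorname{diag}(0,1,\ldots,1)$. The map
\eqref{E:cross} and the differential of $\det M$ are then both equal to the
differential of the upper left entry of $M$. Thus $\cross(F)$ is the signed
number of zeros of $\det M$ on the cylinder oriented by $dt\wedge d\theta$.
This number is $\wind(\det M_1)-\wind(\det M_0)$.
\end{proof}

\subsection{Change of index}

\begin{theorem}\label{T:index}
Let $(g,b_0)$ and $(g,b_1)$ be regular, and let $b_t$ be a smooth path between
them such that all crossings of $D_{b_t,\theta}$ are simple. Then
\[
w(X,g,b_1)-w(X,g,b_0)=\cross(D_{b_t,\theta}).
\]
\end{theorem}

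\begin{proof}
Use the same Riemannian manifold $Z_+$ for both pairs. By
Lemma~\ref{L:fredholm}, the left hand side is the index of
\[
P_{b_1}Q_{b_0}=P_{b_0}Q_{b_0}+(b_1-b_0)\,Q_{b_0}.
\]
By \eqref{E:Q} and Rellich's lemma, $Q_{b_0}-\Pi\tilde D_{b_0}^{-1}\Pi$ is
compact as an operator from $L^2$ to $L^2$. Therefore, modulo compact
operators,
\begin{equation}\label{E:quot}
P_{b_1}Q_{b_0}\;\equiv\;1+\Pi\,(b_1-b_0)\,\tilde D_{b_0}^{-1}\,\Pi\;=\;
(1-\Pi)+\Pi\,\tilde D_{b_1}\tilde D_{b_0}^{-1}\,\Pi .
\end{equation}

Let $H=L^2(W_0,S^-)=L^2(X,S^-)$, and let $U_\theta$ be multiplication by
$e^{i\theta\tilde f}$ on $W_0$. This is a smooth family of unitary operators on
$H$. By \eqref{E:FL}, the map
\[
u\mapsto U_\theta\,\hat u_\theta=\sum_n e^{-in\theta}\,u|_{W_n}
\]
identifies $L^2(\tilde X,S^-)$ with $L^2(S^1,H)$ and matches the two
projections called $\Pi$. It turns $\tilde D_{b_t}\tilde D_{b_0}^{-1}$ into
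multiplication by
\[
F_{t,\theta}=U_\theta\,D_{b_t,\theta}\,D_{b_0,\theta}^{-1}\,U_\theta^{-1}
=1+U_\theta\,(b_t-b_0)\,D_{b_0,\theta}^{-1}\,U_\theta^{-1}.
\]
This family is periodic in $\theta$ by \eqref{E:family}, and $F-1$ is compact
by Rellich's lemma. It differs from $D_{b_t,\theta}$ by invertible factors, so
it has the same crossings with the same signs. Finally, $F_0=1$, and the index
of \eqref{E:quot} is $\ind T(F_1)$. The theorem follows from
Lemma~\ref{L:toeplitz}.
\end{proof}

\section{The invariant}\label{S:invariant}

We can now prove the first half of Theorem~\ref{T:main}, for all complex
perturbations at once.

\begin{theorem}\label{T:inv}
The number $\#\M(X,g,b)-w(X,g,b)$ is the same for all regular pairs $(g,b)$.
\end{theorem}

\begin{proof}
By Theorems~\ref{T:wall} and~\ref{T:index}, this number depends only on $g$.
Call it $\lambda(g)$; it is defined for every $g$ by
Proposition~\ref{P:generic}. It suffices to show that $\lambda(g_t)$ is locally
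constant along any smooth path of metrics.

Given $t_0$, choose $b$ such that $(g_{t_0},b)$ is regular. The section
$\sigma_b$ varies smoothly with $t$. By the implicit function theorem, each of
its finitely many zeros persists for $t$ near $t_0$ as a locally unique
transverse zero with $r>0$ and the same sign. By Lemma~\ref{L:compact}, no
other zeros appear. So $(g_t,b)$ is regular and $\#\M(X,g_t,b)$ is constant
near $t_0$. Extend the metrics $g_t$ over $Z$ smoothly in $t$. The operators
$P_b$ then form a norm continuous family of Fredholm operators, so $w(X,g_t,b)$
is constant near $t_0$ as well.
\end{proof}

\section{Relation with the Rohlin invariant}\label{S:rohlin}

By Proposition~\ref{P:generic} and Theorem~\ref{T:inv}, we may compute
$\lambda_{\SW}(X)$ from a regular pair $(g,b)$ in which $b$ is real. Extend $b$
over $Z$ as a real form. Since
\[
\lambda_{\SW}(X)+\sign(Z)/8=\#\M(X,g,b)-\ind P_b ,
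\]
the following proposition completes the proof of Theorem~\ref{T:main}.

\begin{proposition}
If $(g,b)$ is regular and $b$ is real, then $\ind P_b$ and $\#\M(X,g,b)$ are
both even.
\end{proposition}

\begin{proof}
The antilinear map $j$ commutes with the spin Dirac operator and with Clifford
multiplication by real forms. The kernel and cokernel of $P_b$ are therefore
quaternionic vector spaces, and $\ind P_b$ is even.

On the other hand, $j$ anticommutes with imaginary forms, and
$q(j\phi)=-q(\phi)$. Hence
\[
\sigma_b(-\theta,r,j\phi)=j\,\sigma_b(\theta,r,\phi).
\]
The map $(\theta,r,\phi)\mapsto(-\theta,r,j\phi)$ normalizes $\G$, and its
square is $-1\in\G$, so it induces an involution of the finite set $\M(X,g,b)$.
At a fixed point we would have $j\phi=u\phi$ for some $u:X\to U(1)$. This is
impossible, because $j\phi$ is pointwise orthogonal to $\phi$ and $\phi\ne0$.
So $\M(X,g,b)$ has an even number of points, and their signed count is even.
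\end{proof}

\begin{remark}\label{R:lens}
The number $\sign(Z)/8$ need not be an integer. Complex conjugation induces an
orientation preserving involution of the lens space $L(3,1)$ which acts as $-1$
on $H_1=\Z/3$. Its mapping torus $X$ is an integral homology $S^1\times S^3$.
For $Z$ one can take the $A_2$ plumbing, suitably oriented, so that
$\sign(Z)/8=\pm1/4$. Theorem~\ref{T:main} then gives
$\lambda_{\SW}(X)\equiv\mp1/4\pmod2$. Thus the congruence valid for every $X$
is $\lambda_{\SW}(X)\equiv-\rho(X)$ in $\Q/2\Z$, and $\lambda_{\SW}(X)$ is an
integer exactly when $\rho(X)$ lies in $\Z/2$.
\end{remark}

\end{document}
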